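\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\mathfrak s}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A Systolic Inequality with a Small Angle]
{On a Systolic Inequality with a Small Dihedral Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the largest value $\s_\alpha$ of the relative
$\pi_2$-systole, among capillary prisms with scalar curvature at least
$1$ and dihedral angle at most $\alpha$, satisfies
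\[
    c\,\alpha^{3/2}\leq \s_\alpha\leq C\,\alpha^{3/2}
\]
for small $\alpha$. This closes the gap between $\alpha^2$ and
$|\log\alpha|^{-1}$ left open by He and Li. The same examples improve
their lower bound for connected sums of lens spaces $L(p,q)$ from order
$p^{-2}$ to order $p^{-3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on the scalar curvature $R$ of a 3-manifold
forces some of its essential surfaces to be small. The basic result is
due to Bray, Brendle and Neves~\cite{BBN}. For a closed 3-manifold $P$
with $\pi_2(P)\neq0$, let $\sys_2(P,g)$ be the least area of a
homotopically nontrivial sphere, and put
\[
    \s(P)=\sup_g\ \sys_2(P,g)\cdot\min R_g .
\]
In variational form their theorem reads: \emph{the product
$\sys_2\cdot\min R$ is at most $8\pi$, and only quotients of a round
cylinder attain this value.} Ambrozio~\cite{Ambrozio} proved the
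analogue for disks with free boundary, with the constant $4\pi$.

The inequality improves when the topology is not that of a cylinder.
Xu~\cite{Xu} showed that if $P$ is not covered by $S^2\times\mathbb R$,
then $\s(P)$ is at most a constant close to $5.44\pi$. In the other
direction, He and Li~\cite{HeLi} constructed metrics on connected sums
of lens spaces $L(p_j,q_j)$ and copies of $S^2\times S^1$ which give
\begin{equation}\label{eq:HLlens}
    \s(P)\geq\min\bigl\{4\pi,\ 8\pi(1-\cos(\pi/p))\bigr\},
    \qquad p=\max_j p_j .
\end{equation}

To study the dependence on $p$, He and Li introduced a local form of the
problem. A \emph{capillary prism} of angle at most $\alpha$ is a solid
cylinder with mean convex faces, whose side meets the top at an angle at
most $\alpha$ and the bottom at an angle at most $\pi/2$. Its systole
$\sys(M,g)$ is the least area of an essential disk with boundary on the
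side. Precise definitions are given in the next section. When the angle
is $\pi/p$, $2p$ copies of the prism fit together to form a 3-sphere
with $p$ holes, the universal cover of a punctured lens space. They ask
for the optimal constant
\[
    \s_\alpha=\sup\bigl\{\sys(M,g)\cdot\min R_g:\
    (M,g)\text{ has angle at most }\alpha\bigr\},
\]
and they obtain, as $\alpha\to0$,
\begin{equation}\label{eq:gap}
    \alpha^2\lesssim\s_\alpha\lesssim|\log\alpha|^{-1}.
\end{equation}
The upper bound in~\eqref{eq:gap} is conditional. It is proved for
\emph{energy-essential} prisms, those in which the minimizers of the
relevant capillary energies are connected.

In this paper we determine the order of $\s_\alpha$, with no such
assumption. Neither side of~\eqref{eq:gap} is sharp.

\begin{theorem}\label{thm:main}
There are constants $c,C,\alpha_0>0$ such that for
$0<\alpha\leq\alpha_0$:
\[
    c\,\alpha^{3/2}\leq\s_\alpha\leq C\,\alpha^{3/2}.
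\]
\end{theorem}

The examples also improve~\eqref{eq:HLlens} for large $p$.

\begin{theorem}\label{thm:lens}
There is a constant $c>0$ with the following property. If $P$ is a
connected sum of lens spaces $L(p_j,q_j)$ with $p_j\leq p$ and of copies
of $S^2\times S^1$, and if $\pi_2(P)\neq0$, then
$\s(P)\geq c\,p^{-3/2}$.
\end{theorem}

The exponent comes from a Kasner metric, in which one circle has length
$r^{-1/3}$ at distance $r$ from the singularity. In such a geometry a
wedge of angle $\alpha$ has width $\alpha r^{-1/3}$, and this is
comparable to $r$ when $r=\alpha^{3/4}$. There is then room for a neck
of area $\alpha^{3/2}$.

Most of the paper concerns the upper bound. The same exponent $-1/3$
limits the length of geodesic circles on a stable minimal surface. This
produces short loops, but short loops alone say nothing about areas, as
the drawstrings of Kazaras and Xu~\cite{KazarasXu} show. We pass from
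areas to lengths by Ricci flow. First we reflect the prism to form a
sphere with $p$ holes. We join two copies of it along long cylindrical
necks and correct the scalar curvature conformally, as is done for
initial data sets in~\cite{IMP,WY}. The necks survive under the flow for
a time proportional to the systole. Heat flow then locates a symmetric
loop, near which every nontrivial rotation moves every point by a
definite amount. Finally we span this loop by a symmetric minimal
surface.

We do not determine the exact value of $\s_\alpha$, and our constant $C$
is very large. Nor do we prove an upper bound matching
Theorem~\ref{thm:lens}: the last step uses a fixed point of the
rotation, which a free action does not have.

The next section contains definitions and the results we quote. The
lower bounds are proved in Section~\ref{sec:examples}. The gluing is
carried out in Section~\ref{sec:gluing}, and the flow is studied in
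Section~\ref{sec:flow}. The last section completes the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}

\begin{definition}[\cite{HeLi}]
Let $0<\alpha\leq\pi/2$. A \emph{capillary prism of angle at most
$\alpha$} is a smooth Riemannian manifold with corners $(M,g)$,
$M=D^2\times[0,1]$, such that:
\begin{enumerate}
\item the faces $\D_+M=D^2\times\{1\}$, $\D_-M=D^2\times\{0\}$ and
$\D_0M=S^1\times[0,1]$ have nonnegative mean curvature with respect to
the outer normal;
\item the dihedral angle between $\D_0M$ and $\D_+M$ is at most
$\alpha$, and that between $\D_0M$ and $\D_-M$ is at most $\pi/2$.
\end{enumerate}
Its \emph{systole} $\sys(M,g)$ is the infimum of the areas of the
homotopically nontrivial immersions $(D^2,\D D^2)\to(M,\D_0M)$.
\end{definition}

Let $\Sigma$ be a two-sided stable minimal surface in a 3-manifold, with
unit normal $\nu$, second fundamental form $A$ and Gauss curvature $K$.
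By the Gauss equation $R=2\Ric(\nu,\nu)+2K+|A|^2$, stability means that
\begin{equation}\label{eq:stable}
    \int_\Sigma|\nabla f|^2+Kf^2\geq\frac12\int_\Sigma(R+|A|^2)f^2
\end{equation}
for all compactly supported $f$. Suppose that $\Sigma$ is connected and
orientable. If it is closed and $R\geq\Lambda>0$, it is a sphere of area
at most $8\pi/\Lambda$. We also use the radius estimate
of~\cite{SchoenYau,GL83}: if a closed intrinsic ball of radius $r$ is
compact and is not all of $\Sigma$, and if $R\geq\Lambda>0$ on it, then
\begin{equation}\label{eq:radius}
    r\leq2\pi\sqrt{2/(3\Lambda)}.
\end{equation}

Next we recall the singular Ricci flow of a closed oriented Riemannian
3-manifold $X$. It is a 4-manifold $\M$ with a time function and a time
vector field, whose integral curves are called \emph{worldlines}. The
time slices $\M_t$ carry metrics satisfying $\D_tg=-2\Ric$, and
$\M_0=X$. We call $t$ \emph{regular} if $\M_t$ is compact. Fix a small
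universal $\eps_0>0$. An \emph{$\eps_0$-neck} is a region which after
rescaling is $\eps_0$-close to the round
$S^2\times(-1/\eps_0,1/\eps_0)$. By its \emph{curvature} we mean the
value of $R$ at its center.

\begin{theorem}[Kleiner--Lott, Bamler--Kleiner]\label{thm:flow}
Suppose that $R\geq2$ on $X$. Then the singular Ricci flow exists, and
on each bounded time interval it has the following properties, with
constants which may depend on the flow.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The function $R$ is proper, and $R\geq2$. Each point $x$ has a
product neighborhood, of radius $cR(x)^{-1/2}$ in space and $cR(x)^{-1}$
in time (truncated at $t=0$), on which $R$ is comparable to $R(x)$.
After rescaling by $R(x)$, these neighborhoods have uniformly bounded
geometry of every order.
\item If $R(x)$ is large enough, then $x$ lies in a closed component of
its slice with finite fundamental group, or is the center of an
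$\eps_0$-neck, or lies in a compact domain with finite fundamental group
bounded by the central sphere of an $\eps_0$-neck of curvature at least
$R(x)/C$.
\item Almost every time is regular. At a regular time $t$, the
worldlines of all but finitely many points of $\M_t$ extend back to
time $0$.
\item Every isometry of $X$ extends uniquely to an automorphism of $\M$.
\end{enumerate}
\end{theorem}

Existence, properness, the canonical neighborhoods in~(b) and the
finiteness statement in~(c) are in~\cite{KL1}. The rest of~(a) follows
from the minimum principle, the canonical neighborhoods and Shi's
estimates. The first statement in~(c) is in~\cite{KL2}, and~(d) is the
uniqueness theorem of~\cite{BK}.

\section{The Examples}\label{sec:examples}

Consider metrics of the form
\[
    g=\frac{dr^2}{V(r)}+r^2d\phi^2+V(r)\,dz^2,
    \qquad R_g=-\frac{(rV)''}{r},
\]
where $\phi$ has period $2\pi$. The choice $V=1-r^2$ gives the unit
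sphere, and $V=m/r$ gives the Kasner metric mentioned in the
introduction. The choice $V=m/r-\eps r^2$ is the positive curvature
counterpart of the Horowitz--Myers metric~\cite{HM}. We interpolate
between the first and the last.

Fix a smooth concave function $\Phi$ on $[0,\infty)$ which equals
$r-r^3$ for $r\leq1/2$ and equals a constant $m>0$ for $r\geq1$. For
small $\eps>0$ put
\[
    V(r)=\frac{\Phi(\mu r)}{\mu r}-\eps r^2,\qquad\mu=\sqrt{1-\eps}.
\]
Then $R_g\geq6\eps$, and $V=1-r^2$ for $r\leq1/2$. The first zero of $V$
is $r_*=(m/\mu\eps)^{1/3}$, and
\[
    \tfrac12|V'(r_*)|=\tfrac32\eps r_*=\tfrac32(m/\mu)^{1/3}\eps^{2/3}.
\]
Given a small $\alpha$, choose $\eps$ so that this number equals
$\alpha$, and give $z$ the period $2\pi/\alpha$. The metric then closes
up smoothly at $r=0$ and at $r=r_*$. We obtain a metric $g_\alpha$ on
$S^3$ with
\begin{equation}\label{eq:model}
    R\geq c\,\alpha^{3/2},
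\end{equation}
which has constant sectional curvature $1$ on $\{r\leq1/2\}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
The region $\{0\leq z\leq1\}$ is bounded by two totally geodesic disks,
which meet along $\{r=r_*\}$ at the angle $\alpha$. The ball of radius
$1/4$ about the point $r=z=0$ is round and lies in
$\{r<1/2,\ |z|<1/2\}$. By the construction of Gromov and
Lawson~\cite{GL80}, we can replace this ball by a spherically symmetric
neck of positive scalar curvature which ends in a piece of a round
cylinder. We use the same neck for all $\alpha$.

Let $M$ be the resulting modification of $\{0\leq z\leq1\}$, which
contains one half of the neck. Let $\D_+M=\{z=1\}$, let $\D_-M$ be the
hemisphere at the end of the neck, and let $\D_0M$ be the rest of the
boundary. The three faces are totally geodesic, the angles are $\alpha$
and $\pi/2$, and~\eqref{eq:model} still holds.

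The axis of rotation runs from $\D_-M$ to $\D_+M$. It has a tubular
neighborhood which is disjoint from $\D_0M$ and whose metric does not
depend on $\alpha$. Fix a closed 2-form $\omega$ supported in this tube,
with integral $1$ over a cross-section. Its integral over a nontrivial
element of $\pi_2(M,\D_0M)=\Z$ is a nonzero integer. Hence
$\sys(M)\geq1/\sup|\omega|$, a bound independent of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
If $p_j$ is large, take $\alpha=\pi/p_j$, so that $z$ has period $2p_j$.
The isometry $(\phi,z)\mapsto(\phi+2\pi q_j/p_j,\,z+2)$ of $g_\alpha$
generates a free action with quotient $L(p_j,q_j)$. The circle $\{r=0\}$
generates the fundamental group of the quotient, and each of its points
is the center of an embedded round ball of radius $1/4$. For the
finitely many smaller values of $p_j$ we use the metric of constant
curvature $1$.

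Form $P$ from these lens spaces, with one neck attached to each at a
point of a generating circle, and from unit spheres, with at most three
necks attached to each. All the necks can be taken to be copies of one
Gromov--Lawson neck. Then $R\geq c\,p^{-3/2}$. Moreover $P$ contains a
connected graph $G$ which carries $\pi_1(P)$, and the geometry of $P$ is
universally bounded within a universal distance of $G$.

By~\cite{MeeksYau}, $\sys_2(P)$ is attained by a minimal sphere. Its
lift to the universal cover is homologically nontrivial, so it separates
two ends. The preimage of $G$ is connected and lies within a bounded
distance of every point, so the lift meets it. The monotonicity formula
now gives $\sys_2(P)\geq c$.
\end{proof}

\section{The Gluing}\label{sec:gluing}

We turn to the upper bound. From now on $p$ is an odd prime, and $(M,g)$
is a capillary prism of angle at most $\pi/p$ with $R\geq4$. We put
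\[
    a=\tfrac14\sys(M,g),
\]
and we may assume that $a>0$. Our goal is to show that
$a\leq Cp^{-3/2}$ for large $p$. In this section we replace the prism by
a closed manifold.

\begin{prop}\label{prop:X}
There is a smooth closed connected oriented Riemannian 3-manifold $X$,
with an isometry $\rho$ of order $p$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $R\geq2$, and every closed oriented surface which is nontrivial in
$H_2(X;\Z)$ has area at least $a$.
\item $\rho$ fixes a circle $\Gamma$ pointwise, and there is a
continuous map $\theta\colon X\setminus\Fix(\rho)\to S^1$ with
$\theta\circ\rho=e^{2\pi i/p}\theta$.
\item $H_1(X;\Q)$ is the irreducible rational representation of $\Z_p$
of dimension $p-1$.
\item With $L=1000\sqrt a$, there is a $2$-Lipschitz function
$z\colon X\to[-L,L]$ which is odd under an isometric involution
$\sigma_-$. The set $\{|z|<L\}$ has $p$ components, and $\rho$ permutes
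them cyclically.
\end{enumerate}
\end{prop}

A general smoothing theorem for reflected polyhedra is proved
in~\cite{HeLi}. We need an equivariant version which allows variable
angles, so we give a direct argument.

\subsection{Preparation}

For a function $V\geq0$ on a closed Riemannian 3-manifold put
\[
    \|V\|_*=\sup_x\int\frac{V(y)}{d(x,y)}\,dy .
\]

\begin{lemma}\label{lemma:conformal}
Let $(X_j,g_j)$ be smooth closed 3-manifolds which are uniformly
bi-Lipschitz to a fixed one, and suppose that
$\|(\Lambda-R_{g_j})_+\|_*\to0$. Then there are smooth functions $u_j$,
converging uniformly to $1$, such that $u_j^4g_j$ has scalar curvature
at least $\Lambda-o(1)$. They can be chosen invariant under given finite
groups of isometries.
\end{lemma}

\begin{proof}
Choose smooth invariant $V_j\geq(\Lambda-R_{g_j})_+$ with
$\|V_j\|_*\to0$, and solve $(-8\Delta+1)(u_j-1)=2V_j$. The Green's
function of $-8\Delta+1$ is positive. It is at most $C/d(x,y)$ with $C$
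independent of $j$, by the estimates for operators with bounded
measurable coefficients~\cite{LSW}. Hence $1\leq u_j\leq1+o(1)$. Once
$u_j\leq2$, we have
\[
    u_j^5R_{u_j^4g_j}=-8\Delta u_j+R_{g_j}u_j
    \geq\Lambda u_j-(u_j-1).\qedhere
\]
\end{proof}

We smooth across surfaces following Miao~\cite{Miao}. Suppose that two
manifolds are glued along isometric boundaries $S$, with outer mean
curvatures $H_1$ and $H_2$. In Fermi coordinates the metric can be
written as $dn^2+\gamma(n,|n|)$, where $\gamma$ is smooth in both
arguments. By averaging, we take $\gamma$ invariant under any given
finite group of symmetries. Let $\kappa(n)$ be a smooth even convex
function which equals $|n|$ for $|n|\geq\eta$ and has
$\kappa''=O(1/\eta)$. Replace the metric by $dn^2+\gamma(n,\kappa(n))$.
The only term of the scalar curvature containing two normal derivatives
is $-\tr\D_n^2\gamma$, so
\begin{equation}\label{eq:miao}
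    R=(H_1+H_2)\,\kappa''+O(1)\qquad\text{for }|n|\leq\eta .
\end{equation}
As $\eta\to0$ the new metrics converge uniformly to the old one. Since
$\int\kappa''=2$, the contribution of the collar to
$\|(\Lambda-R)_+\|_*$ is at most
\begin{equation}\label{eq:layer}
    2\sup_x\int_S\frac{(H_1+H_2)_-}{d(x,y)}\,dy+o(1).
\end{equation}
For a double we take $\gamma$ independent of its first argument. The
reflection then remains an isometry, and nothing changes where the
metric is a product.

\subsection{The Edges}

Let $W=D_p\times\Z_2$. The dihedral factor $D_p$, of order $2p$, is
generated by reflections $\sigma_+$ and $\sigma_0$, and the factor
$\Z_2$ is generated by $\sigma_-$. Put $\rho=\sigma_+\sigma_0$. Given a
prism $M'$, form a closed manifold $\hat M$ from copies $wM'$, $w\in W$,
by gluing $wM'$ to $w\sigma_iM'$ along the face $\D_i$, for
$i\in\{+,0,-\}$.

\begin{lemma}\label{lemma:edges}
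There is a prism $M'$, and a smooth $W$-invariant metric on $\hat M$
with $R\geq3$, for which $\sys(M')\geq2a$.
\end{lemma}

\begin{proof}
Consider an edge of $M$. Put $\mu_0=\cot(\pi/p)$ at the upper edge and
$\mu_0=0$ at the lower edge. Near the edge choose coordinates $(x,y,z)$,
with $z$ periodic, such that $g=dx^2+dy^2+dz^2$ at the points of the
edge $\{x=y=0\}$, and
\[
    M=\{y\geq0,\ x\geq\mu(z)y\},\qquad\D_0M=\{y=0\}.
\]
Here $\mu$ is the cotangent of the dihedral angle, so $\mu\geq\mu_0$.
Fix a smooth convex function $\zeta\geq0$ with $\zeta(t)=1-t$ for
$t\leq1/2$ and $\zeta(t)=0$ for $t\geq2$. For small $\eps>0$, define
$M_\eps\subset M$ near each edge by $F\leq0$, where
\[
    F=\mu y+(\mu-\mu_0)\,\eps\,\zeta(y/\eps)-x .
\]
Put $\tilde x=x-\eps(\mu-\mu_0)$. For $y\leq\eps/2$ the inequality
$F\leq0$ reads $\tilde x\geq\mu_0y$. Let
\[
    g_\eps=\chi\,(d\tilde x^2+dy^2+dz^2)+(1-\chi)\,g,
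\]
where $\chi$ is a fixed cut-off function of $\sqrt{x^2+y^2}/\eps$ which
equals $1$ near the new edge. Near its edges $(M_\eps,g_\eps)$ is the
product of a circle with a flat sector of angle exactly $\pi/p$ or
$\pi/2$.

All changes take place within distance $C\eps$ of the edges. There
\[
    |g_\eps-g|\leq C\eps,\qquad|\D g_\eps|\leq C,\qquad
    |\D^2g_\eps|\leq C/\eps,
\]
so $R\geq-C/\eps$. Moreover $|dF|$ is bounded above and below, and
\[
    \nabla^2F=\eps^{-1}(\mu-\mu_0)\,\zeta''\,dy\otimes dy+O(1).
\]
The first term is nonnegative, so the faces have mean curvature at least
$-C$.

Glue copies of $(M_\eps,g_\eps)$. The result is smooth and flat near the
edges. Smooth it across the faces as above, with $\eta$ small compared
with $\eps$; this changes nothing near the edges. The function $C/\eps$
on a tube of radius $C\eps$ contributes $O(\eps|\log\eps|)$ to
$\|(4-R)_+\|_*$. So does the integral in~\eqref{eq:layer}, which extends
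over strips of width $C\eps$. The manifolds obtained for different
$\eps$ are uniformly bi-Lipschitz to one another.
Lemma~\ref{lemma:conformal} therefore gives an invariant metric with
$R\geq3$, whose restriction to $M'=M_\eps$ is uniformly as close to $g$
as we please. Since the inclusion $(M',\D_0M')\subset(M,\D_0M)$ is a
homotopy equivalence, the bound on the systole follows.
\end{proof}

The union $N$ of the chambers $wM'$, $w\in D_p$, is equivariantly
homeomorphic to $S^3\subset\mathbb C^2$ with $p$ balls removed, where
$D_p$ acts on the first coordinate in the usual way. The fixed set of
$\rho$ in $N$ is the circle $\Gamma$ on which this coordinate vanishes.
Its argument gives an equivariant map
$\theta\colon N\setminus\Gamma\to S^1$.

\subsection{The Necks}

\begin{proof}[Proof of Proposition~\ref{prop:X}]
The region $\Omega=M'\cup\sigma_0M'$ is homeomorphic to
$S^2\times[0,1]$. One boundary component is a totally geodesic sphere
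$S_0$. The other consists of two totally geodesic disks meeting at the
angle $2\pi/p<\pi$. Thus $\D\Omega$ is locally convex and acts as a
barrier. Minimizing area in $\Omega$ in the homology class of $S_0$, we
obtain a smooth embedded stable minimal surface $S$. By the maximum
principle it avoids the second boundary component. One of its components
separates the two ends of $\Omega$ or equals $S_0$. By minimality there
is no other component, so $S$ is a sphere.

The regions enclosed between $S_0$ and minimizers form a family closed
under unions. Taking the largest one, we may assume that $\sigma_0S=S$.
The mirror $\D_0M'$ then cuts $S$ into two essential disks, so that
\begin{equation}\label{eq:S}
    |S|\geq2\sys(M')\geq4a .
\end{equation}

Let $\varphi$ be the first eigenfunction of the stability operator of
$S$, normalized by $\min\varphi=1$. It is $\sigma_0$-invariant. As
in~\cite{FCS,GL83}, the metric $g_S+\varphi^2dz^2$ on $S\times[-L,L]$
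has scalar curvature $2K-2\Delta\varphi/\varphi\geq3$, and its slices
are totally geodesic. Remove from $N$ the regions between $\rho^kS$ and
$\rho^kS_0$, and call the result $N'$. Let $X$ consist of two copies of
$N'$, with corresponding boundary spheres joined by $p$ such cylinders.

The group $W$ acts on $X$, with $\sigma_-$ exchanging the two copies.
Extend $z$ by $\pm L$ outside the cylinders, and extend $\theta$ over
the cylinders independently of $z$. The group $H_1(X;\Z)$ is generated
by the loops which run out along one cylinder and back along the next.
Thus $H_1(X;\Q)$ is the space of vectors in $\Q^p$ with sum zero, which
is irreducible since $p$ is prime. This gives~(ii) and~(iii).

Let $F\subset X$ be a homologically nontrivial closed oriented surface.
It has nonzero intersection number with one of these generators. The
quotient $X/W$ is a prism. Any path from its bottom to its top,
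reflected by $\sigma_+$ and $\sigma_-$, becomes a loop, and the
translates of this loop represent all the generators. Hence the image of
$F$ in $X/W$ meets every such path. Now collapse the cylindrical part of
$X/W$ in the $z$ direction, which does not increase area, and reflect by
$\sigma_0$. We obtain a compact subset of $\Omega$, of area at most
$2|F|$, which meets every path between the two boundary components. Its
area is therefore at least $|S|$, and~\eqref{eq:S} gives $|F|\geq2a$.

It remains to smooth the metric along the $2p$ spheres where the
cylinders are attached. There $H_1=H_2=0$. By~\eqref{eq:layer} and
Lemma~\ref{lemma:conformal}, there are smooth invariant metrics with
$R\geq2$ which are uniformly as close to the given one as we please.
For such a metric~(i) and~(iv) hold.
\end{proof}

\section{The Flow}\label{sec:flow}

Let $\M$ be the singular Ricci flow of $X$. By
Theorem~\ref{thm:flow}(d), $\rho$ and $\sigma_-$ act on it. Fix regular
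times
\begin{equation}\label{eq:times}
    T\in\Bigl[\frac a{32\pi},\frac a{16\pi}\Bigr],\qquad
    s\in\Bigl[\frac T{40},\frac T{20}\Bigr].
\end{equation}
In the first two subsections $C$ and $\Lambda$ denote constants which
may depend on the flow. They do not enter the final estimate.

\subsection{The Homology}

Let $U_t\subset X$ be the open set of points whose worldlines reach time
$t$. If $t$ is regular, we identify $U_t$ with the complement of a
finite subset of $\M_t$. Removing small balls about these finitely many
points leaves a compact submanifold of $X$ bounded by spheres. By the
Mayer--Vietoris sequence, we obtain an equivariant injection
\begin{equation}\label{eq:inject}
    H_1(\M_t;\Q)\longrightarrow H_1(X;\Q).
\end{equation}
When $H_2(\M_t;\Z)\neq0$, let $a(t)$ be the least area of a
homologically nontrivial closed oriented surface in $\M_t$. It is
attained by a connected stable minimal surface, so $a(t)\leq4\pi$.

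\begin{lemma}\label{lemma:thick}
Let $\Lambda$ be large, and let $t\leq T$ be regular. Suppose that every
$\eps_0$-neck in $\M_t$ of curvature at least $\Lambda$ has a separating
central sphere. Then the set $\{R\leq C\Lambda\}$ contains every surface
which attains $a(t)$, and the loops in this set span $H_1(\M_t;\Q)$.
\end{lemma}

\begin{proof}
A connected surface or loop which is nontrivial in rational homology
cannot lie in one of the components or domains with finite fundamental
group of Theorem~\ref{thm:flow}(b). So if it contains a point with
$R>C\Lambda$, it meets the central sphere of an $\eps_0$-neck of
curvature at least $\Lambda$.

By~\eqref{eq:radius}, a connected stable minimal surface which meets
this sphere is contained in the $\eps_0$-neck. It is then homologically
trivial. This proves the first claim.

If the second claim fails, take a shortest loop $\beta$ which is not in
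the span. It meets such a central sphere, and it leaves the
$\eps_0$-neck through one of its ends. The cross-section halfway to that
end separates. Hence it contains two points which cut $\beta$ into two
arcs, one reaching the central sphere and the other reaching the end.
Both arcs are longer than the diameter of the cross-section. Thus
$\beta$ is homologous to a sum of two shorter loops, a contradiction.
\end{proof}

\begin{prop}\label{prop:survive}
The slice $\M_T$ has a component $Y$ which is invariant under $\rho$ and
$\sigma_-$ and contains a fixed point of $\rho$.
\end{prop}

\begin{proof}
Let $t_0>0$ be the supremum of the times $t$ for which the loops in
$U_t$ span $H_1(X;\Q)$. We claim that $t_0>T$. Suppose not.

Fix $t_1<t_0$ and finitely many spanning loops in $U_{t_1}$. The scalar
curvature is bounded on these loops up to time $t_1$. At a regular time
$t\leq t_1$ they span $H_1(\M_t;\Q)$, by~\eqref{eq:inject}. So a closed
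oriented surface is nontrivial exactly when it has nonzero intersection
number with one of them. In particular Lemma~\ref{lemma:thick} applies,
with $\Lambda$ depending on $t_1$ but not on $t$. The surfaces attaining
$a(t)$ therefore lie in a fixed compact subset of $\M$. They can be
transported along worldlines for a uniform time, and they remain
nontrivial. It follows that $a(t)$ extends from the regular times to a
Lipschitz function on $[0,t_1]$. At a regular time where this function
is differentiable, comparison with a transported minimizer $F$ gives, as
in~\cite{BBEN},
\[
    a'(t)=-\int_F\bigl(R-\Ric(\nu,\nu)\bigr)
    =-\int_F\bigl(\Ric(\nu,\nu)+|A|^2\bigr)-2\int_FK\geq-8\pi .
\]
Here we used stability with the test function $1$. Since $a(0)\geq a$
and $t_1$ was arbitrary, $a(t)\geq a/2$ for all regular $t<t_0$.

Central spheres of area less than $a/2$ must then separate. Hence
Lemma~\ref{lemma:thick} applies with one $\Lambda$ for all regular
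$t<t_0$. The spanning loops which it provides can be perturbed into
$U_t$, and by Theorem~\ref{thm:flow}(a) they survive for a uniform time
after $t$. For $t$ close to $t_0$ this contradicts the definition of
$t_0$. The claim is proved, and so~\eqref{eq:inject} is an isomorphism
at time $T$.

By Proposition~\ref{prop:X}(iii), exactly one $\rho$-orbit of components
of $\M_T$ has nonzero rational first homology. Since the total dimension
is $p-1$, this orbit consists of a single component $Y$. By uniqueness,
$Y$ is also invariant under $\sigma_-$.

Let $Y^\circ\subset X$ be obtained from $Y$ by removing small balls of
equal radius about the points not in $U_T$. If $\Gamma$ meets $Y^\circ$,
we have a fixed point. Otherwise $\Gamma$ lies in a component of
$X\setminus Y^\circ$, and this component is $\rho$-invariant. Each
boundary sphere of $Y^\circ$ separates $X$, because the loops in the
interior of $Y^\circ$ span $H_1(X;\Q)$. So this component is adjacent to
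exactly one of the spheres. That sphere is invariant, and its center is
a fixed point in $Y$.
\end{proof}

\subsection{The Heat Equation}

Let $\Box=\D_t-\Delta$ and $\Box^*=-\D_t-\Delta+R$. We need versions on
$\M$ of three estimates which are well known for smooth flows: a
consequence of the Poincar\'e inequality of Hein and
Naber~\cite{HeinNaber}, the gradient estimate of Zhang~\cite{Zhang}, and
the bound for Perelman's functional $\mathcal F$~\cite{Perelman}. Heat
kernels on singular flows were studied by Lai~\cite{Lai}. The facts we
use have short direct proofs, which we include.

Solutions are constructed by exhaustion. For each $j$, divide the time
interval into short intervals $J_i$, over each of which $\{R\leq j\}$
lies in a product $K_i\times J_i$ and avoids its lateral boundary. Here
$K_i$ is compact with smooth boundary. Solve the equation on these
products successively, with zero lateral boundary values, restricting or
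extending by zero when passing from one to the next. For both equations
the resulting functions are uniformly bounded, since $R\geq0$. A
subsequence therefore converges locally smoothly to a bounded solution.

\begin{lemma}\label{lemma:heat}
Let $t_0<T$ be regular, and let $f$ be smooth on $\M_{t_0}$. There is a
unique bounded solution $u=Pf$ of $\Box u=0$ for $t_0\leq t\leq T$ with
initial value $f$, and $\min f\leq u\leq\max f$. Furthermore:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $|\nabla f|\leq1$, then $|\nabla u|\leq1$ and
$P(f^2)-u^2\leq2T$.
\item If $t_0=0$ and $0<f<1$, then
$\bigl|\nabla\sqrt{\log(1/u)}\bigr|\leq1/(2\sqrt t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Box R\geq\frac23R^2$, and $|\nabla R|^2\leq CR^3$ by
Theorem~\ref{thm:flow}(a). Hence $\Box R^{1+\eta}>0$ for small $\eta>0$.
Suppose that $\Box q\leq0$, that $q\leq CR$, and that $q\leq0$ at time
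$t_0$. For $\delta>0$ the function $q-\delta R^{1+\eta}$ is negative
outside a compact set and has no positive maximum. Letting $\delta\to0$
gives $q\leq0$.

This maximum principle gives uniqueness and the bounds on $u$. Interior
estimates give $|\nabla u|^2\leq CR$, so it also applies to
\[
    |\nabla u|^2-1,\qquad P(f^2)-u^2-2(t-t_0),\qquad
    t\,\frac{|\nabla u|^2}u+u\log u .
\]
These are subsolutions, the second one because of the bound obtained
from the first. Indeed $\Box|\nabla u|^2\leq0$,
$\Box u^2=-2|\nabla u|^2$, $\Box(|\nabla u|^2/u)\leq0$ and
$\Box(u\log u)=-|\nabla u|^2/u$. Statements~(a) and~(b) follow.
\end{proof}

For a function $v\geq0$ on $\M$ put
\[
    \bar v=\sum_{k=0}^{p-1}v\circ\rho^k,\qquad h=\frac v{\bar v},\qquad
    \Pi(t)=\int_{\M_t}\frac{v^2}{\bar v},
\]
with the convention $0/0=0$. For a probability density $v$, the number
$\Pi$ measures how far $v$ is from its translates. It equals $1$ if they
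have disjoint supports, and $1/p$ if they coincide.

\begin{lemma}\label{lemma:conjugate}
Let $v_T\geq0$ be a smooth function on $\M_T$ with integral $1$. There
is a solution $v\geq0$ of $\Box^*v=0$ for $0\leq t\leq T$, with final
value $v_T$, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $u$ is as in Lemma~\ref{lemma:heat}, then $\int_{\M_t}uv$ is
the same for all regular $t\in[t_0,T]$. In particular
$\int_{\M_t}v=1$.
\item For regular $t<T$,
\begin{equation}\label{eq:Pi}
    0\leq\Pi(t)-\Pi(0)\leq3\log\frac T{T-t}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_j\geq0$ be the approximate solutions. Their outer normal
derivatives on the lateral boundaries are nonpositive, and
$\Box R=2|\Ric|^2$. So on each interval $J_i$,
\[
    \frac d{dt}\int Rv_j\geq\frac23\int R^2v_j .
\]
Passing backward from one interval to the next does not increase
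$\int Rv_j$. Hence the limit $v$ satisfies
\[
    \iint R^2v\leq\frac32\int Rv_T<\infty .
\]
At a point of large curvature, interior estimates bound $|\nabla^2v|$ by
$CR$ times the average of $v$ over the neighborhood in
Theorem~\ref{thm:flow}(a). Since $v\geq0$, Taylor's formula gives the
same bound for $|\nabla v|^2/v$. Therefore
\begin{equation}\label{eq:integrable}
    \iint R\Bigl(Rv+|\nabla^2v|+\frac{|\nabla v|^2}v\Bigr)<\infty .
\end{equation}

Let $\chi_j=\chi(R/j)$, where $\chi$ is a fixed cut-off function equal
to $1$ on $[0,1]$. Then $\chi_j$ has compact support. The function
$|\Box\chi_j|+|\nabla\chi_j|^2$ is at most $CR$, and it vanishes where
$R\leq j$. We have
\[
    \frac d{dt}\int\chi_juv
    =\int\bigl(u\,\Box\chi_j-2\nabla\chi_j\cdot\nabla u\bigr)v .
\]
Integrating in time and letting $j\to\infty$ gives~(a). In the same way,
if $\Box^*q=-e\leq0$ and $\iint R|q|<\infty$, then
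\begin{equation}\label{eq:parts}
    \int_{\M_{t_2}}q-\int_{\M_{t_1}}q=\int_{t_1}^{t_2}\!\!\int e
\end{equation}
for regular $t_1<t_2<T$. By~\eqref{eq:integrable} we may apply this to
the identities
\begin{align*}
    \Box^*\Bigl(-2\Delta v+\frac{|\nabla v|^2}v+Rv\Bigr)
        &=-2\,|\Ric-\nabla^2\log v|^2\,v,\\
    \Box^*\Bigl(\frac{v^2}{\bar v}\Bigr)&=-2\,\bar v\,|\nabla h|^2,
\end{align*}
the first of which is Perelman's. The zeros of $v$ and $\bar v$ cause no
difficulty. By the strong maximum principle, in a connected product
neighborhood within $\{t<T\}$, each zero set is empty or of the form
$\{t\geq t_*\}$. The functions in parentheses extend continuously by
zero, so the identities hold weakly.

Let $\mathcal F(t)=\int(|\nabla v|^2/v+Rv)$. At regular times
$\mathcal F=\int(R-\Delta\log v)v$. By~\eqref{eq:parts} and the
Cauchy--Schwarz inequality, $\mathcal F$ agrees at these times with a
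locally absolutely continuous function on $[0,T)$ satisfying
$\mathcal F'\geq\frac23\mathcal F^2$. Hence
$\mathcal F(t)\leq3/(2(T-t))$. Since $h\leq1$ and $\bar v$ is invariant,
\[
    \int\bar v|\nabla h|^2
    \leq\int v\,|\nabla\log v-\nabla\log\bar v|^2
    =\int\frac{|\nabla v|^2}v-\frac1p\int\frac{|\nabla\bar v|^2}{\bar v}
    \leq\mathcal F .
\]
Now~\eqref{eq:Pi} follows from~\eqref{eq:parts} and the second identity.
\end{proof}

\subsection{The Loop}

Let $Y$ be as in Proposition~\ref{prop:survive}. For $x\in Y$ let
$v^x_T$ be a fixed smooth bump function of $d(x,\cdot)$, normalized to
have integral $1$. We take the radius of its support smaller than
$\sqrt T$ and than the injectivity radius of $Y$. Let $v^x$ and $\Pi^x$
be given by Lemma~\ref{lemma:conjugate}. For regular $t$, let $\mu^x_t$
be the probability measure on $\M_t$ with density $v^x$. By
Lemma~\ref{lemma:conjugate}(a),
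\begin{equation}\label{eq:dual}
    \int f\,d\mu^x_t=\int_{\M_T}(Pf)\,v^x_T .
\end{equation}
Thus $\mu^x_t$ depends on $x$ equivariantly, and continuously in total
variation. The function $(v_0,\dots,v_{p-1})\mapsto v_0^2/\sum v_k$ is
Lipschitz on the positive orthant, so $\Pi^x(t)$ is continuous in $x$.

These measures are concentrated, in the sense used by
Bamler~\cite{Bamler}. By~\eqref{eq:dual} and Lemma~\ref{lemma:heat}(a),
a $1$-Lipschitz function has variance at most $2T+T$ with respect to
$\mu^x_t$. Apply this to $\min\{d(\cdot,Z_1),d\}$. We find that two sets
$Z_1,Z_2\subset\M_t$ at distance at least $d$ satisfy
\begin{equation}\label{eq:concentration}
    \mu^x_t(Z_1)\,\mu^x_t(Z_2)\,d^2\leq3T .
\end{equation}

\begin{lemma}\label{lemma:component}
Let $t<T$ be regular, and let $Z\subset\M_t$ satisfy
$\mu^x_t(Z)\geq1/5$. Let $Z''$ be the open neighborhood of $Z$ of radius
$100\sqrt T$. Then either $\Pi^x(t)>4/5$, or some component of $Z''$
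contains points $y$ and $\rho^ky$ with $k\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
Let $Z'$ be the neighborhood of $Z$ of radius $50\sqrt T$.
By~\eqref{eq:concentration}, it has measure at least $0.99$. Points of
$Z'$ in different components of $Z''$ are at least $50\sqrt T$ apart. If
we divide the components of $Z''$ into two groups, the measures $m_1$
and $m_2$ of their intersections with $Z'$ therefore satisfy
$m_1+m_2\geq0.99$ and $m_1m_2\leq0.0012$. So $m_1<0.01$ or $m_1>0.98$.
Moving the components into the first group one at a time, we find a
component $G$ with $\mu^x_t(G)>0.9$.

If the second alternative fails, the translates of $G$ are pairwise
disjoint, so that $\int_G\bar v^x\leq1$. The Cauchy--Schwarz inequality
then gives $\Pi^x(t)\geq\mu^x_t(G)^2>4/5$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop:loop}
There is a universal integer $p_0$ such that the following holds for
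$p>p_0$. There is a path $\beta$ in $\M_s$, from a point $y_0$ to
$\rho^ky_0$ with $k\not\equiv0\pmod p$, such that
\begin{equation}\label{eq:displace}
    d(y,\rho^ly)\geq\sqrt T/p_0
\end{equation}
for all $y$ within distance $\sqrt T$ of $\beta$ and all
$l\not\equiv0\pmod p$.
\end{prop}

\begin{proof}
The function $\mu^x_0\{z\geq0\}-\mu^x_0\{z\leq0\}$ on $Y$ is continuous
and odd under $\sigma_-$. It therefore vanishes at some point $x_1$, and
there both sets have measure at least $1/2$. Since $L\geq1000\sqrt T$,
inequality~\eqref{eq:concentration} shows that $Z=\{|z|\leq L/2\}$ has
measure at least $1/5$. Its neighborhood $Z''$ lies in $\{|z|<L\}$. By
Proposition~\ref{prop:X}(iv), the second alternative of
Lemma~\ref{lemma:component} is impossible. Hence
$\Pi^{x_1}(s)\geq\Pi^{x_1}(0)>4/5$.

At a fixed point $x_2\in Y$ of $\rho$ we have $\Pi^{x_2}(s)=1/p$. By
continuity there is a point $x\in Y$ with $\Pi^x(s)=1/2$. We fix it and
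drop it from the notation. By~\eqref{eq:times} and~\eqref{eq:Pi},
\[
    \Pi(0)\geq\tfrac12-3\log\tfrac{20}{19}>\tfrac13 .
\]

By the strong maximum principle, $v>0$ on $X$ at time $0$. So
$h_0=h|_{\M_0}$ is smooth and $0<h_0<1$. Let $w$ be the value of $Ph_0$
at time $s$. By uniqueness and Lemma~\ref{lemma:conjugate}(a),
\begin{equation}\label{eq:w}
    \sum_{k=0}^{p-1}w\circ\rho^k=1,\qquad
    \int w\,d\mu_s=\Pi(0)>\tfrac13 .
\end{equation}
Hence $Z=\{w\geq1/10\}$ has $\mu_s(Z)\geq1/5$. Since $\Pi(s)=1/2$,
Lemma~\ref{lemma:component} gives a path $\beta$ in $Z''$ from a point
to one of its nontrivial translates.

The function $\psi=\sqrt{\log(1/w)}$ is at most $2$ on $Z$. By
Lemma~\ref{lemma:heat}(b), $|\nabla\psi|\leq4/\sqrt T$. Thus
$\psi\leq410$ within distance $2\sqrt T$ of $\beta$. Choose
$p_0\geq e^{410^2}$. If~\eqref{eq:displace} failed for some $y$ and $l$,
the points $\rho^{jl}y$, $0\leq j\leq p_0$, would all lie within
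distance $2\sqrt T$ of $\beta$. The exponents $jl$ are distinct modulo
$p$, since $p$ is prime and $p>p_0$. The sum in~\eqref{eq:w} would then
be at least $(p_0+1)e^{-410^2}>1$ at $y$, a contradiction.
\end{proof}

\section{The Invariant Surface}

In this section we work in the closed manifold $\M_s$, where $R\geq2$,
and we assume that $p>p_0$. Let $\beta$ be the path of
Proposition~\ref{prop:loop}. It was chosen in an open set, so we may
take it smooth and contained in $U_s$. Then
\[
    \gamma=\sum_{j=0}^{p-1}\rho^j\beta
\]
is an invariant cycle. By~\eqref{eq:displace}, its distance from
$\Fix(\rho)$ is at least $\sqrt T$.

\begin{prop}\label{prop:surface}
There is a connected, noncompact, oriented stable minimal surface
$\Sigma$, properly embedded in the complement of $\gamma$, which is
invariant under $\rho$ and contains a fixed point $O$.
\end{prop}

\begin{proof}
By~\eqref{eq:inject} and Proposition~\ref{prop:X}(iii), $H_1(\M_s;\Q)$
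has no nonzero invariant vector. So a positive multiple of $\gamma$
bounds an integral chain. Summing its translates, we obtain an invariant
chain $E_0$ whose boundary is a positive multiple of $\gamma$. Let $E$
minimize the mass $\mathbf M$ among the integral currents $E_0+\D f$,
where $f$ is an integer valued function of bounded variation, regarded
as a 3-current.

The current $pE$ is also minimizing in its class; see~\cite{Federer}. We
recall the reason. Given $f$, put $f_j=\lfloor(f+j)/p\rfloor$ for
$0\leq j<p$. Away from $\gamma$ we can write locally $E=\D b$, with $b$
integer valued. The functions $b+f_j$ are nondecreasing functions of
$pb+f$, and their sum is $pb+f$. So their total variations add, and
\[
    \mathbf M(pE+\D f)=\sum_j\mathbf M(E+\D f_j)\geq p\,\mathbf M(E).
\]

The invariant current $\bar E=\sum_j\rho^jE$ is homologous to $pE$ and
has no greater mass, so it too is minimizing. By the regularity
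theory~\cite{Simon}, its support away from $\gamma$ is a properly
embedded, oriented, stable minimal surface.

The compact components of this surface are cycles, and we discard them.
What remains still bounds a positive multiple of $\gamma$. The map
$\theta$ is defined on $\M_s\setminus\Fix(\rho)$ except at finitely many
points, so it determines a class in $H^1(\M_s\setminus\Fix(\rho);\Z)$.
Along each $\rho^j\beta$ its argument increases by the same amount
$2\pi(n+k/p)$, where $n$ is an integer. The value of the class on
$\gamma$ is thus $np+k\neq0$. Hence some noncompact component $\Sigma$
contains a fixed point $O$. The component $\rho\Sigma$ also contains
$O$, so $\rho\Sigma=\Sigma$.
\end{proof}

We estimate $\Sigma$ with radial test functions, by the method of
Pogorelov as developed in~\cite{ColdingMinicozzi,Castillon}.

\begin{prop}\label{prop:T}
There is a universal constant $C$ such that $T\leq Cp^{-3/2}$.
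\end{prop}

\begin{proof}
Let $B_r$ be the closed intrinsic ball in $\Sigma$ of radius $r$ about
$O$, and let $r_0$ be the supremum of the radii for which it is compact.
By~\eqref{eq:radius}, $r_0\leq4$. There is a minimizing unit speed
geodesic $\xi\colon[0,r_0)\to\Sigma$ from $O$ which has no limit in
$\Sigma$. It converges in $\M_s$ to a point of $\gamma$. In particular
$r_0\geq\sqrt T$, and $\xi(r)$ lies within distance $r_0-r$ of $\gamma$.

We use the following results of Fiala, Hartman and Shiohama--Tanaka;
see~\cite{ShiohamaTanaka,Castillon}. For almost every $r<r_0$, the set
of points at distance $r$ from $O$ is $\D B_r$, and it consists of a
finite number $n(r)$ of disjoint piecewise smooth simple closed curves.
Their total length $\ell(r)$ satisfies
\[
    \ell'(r)\leq2\pi\chi(B_r)-\int_{B_r}K
\]
in the sense of distributions. Here $\chi(B_r)$ is the Euler
characteristic, which is at most $2-n(r)$.

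Let $f(r)\geq0$ be a nonincreasing $C^{1,1}$ function which vanishes
near $r_0$. Multiply the last inequality by $-(f^2)'$ and integrate by
parts. Since $\ell(0)=0$, we get
\[
    \int(f^2)''\ell\,dr\leq4\pi f(0)^2-2\pi\int|(f^2)'|\,n\,dr
    -\int_\Sigma Kf^2 .
\]
By~\eqref{eq:stable}, $-\int_\Sigma Kf^2\leq\int f'^2\ell\,dr$. Thus
\begin{equation}\label{eq:hardy}
    \int\Bigl((f'^2+2ff'')\,\ell+2\pi|(f^2)'|\,n\Bigr)dr
    \leq4\pi f(0)^2 .
\end{equation}

Put $\delta=\sqrt T/2$, $\lambda=(3\delta^2)^{-2/3}$ and
$x=r_0-\delta-r$, and take
\[
    f=\begin{cases}
        0, & x\leq0,\\
        \lambda x^2, & 0\leq x\leq\delta,\\
        (x-2\delta/3)^{2/3}, & x\geq\delta .
    \end{cases}
\]
This function is $C^{1,1}$, and its square is at most $4^{4/3}$ at
$r=0$. For $x>\delta$ we have $f'^2+2ff''=0$; this is the source of the
exponent in Theorem~\ref{thm:main}. For $0<x<\delta$ we have
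$f'^2+2ff''=8\lambda^2x^2$ and $|(f^2)'|=4\lambda^2x^3$.

Let $0<x<\delta$. Then $\xi(r)$ lies within distance $\sqrt T$ of
$\gamma$. The isometry $\rho$ permutes the components of $\D B_r$.
Consider the one through $\xi(r)$. If it is not invariant, then
$n(r)\geq p$, because $p$ is prime. If it is invariant, it contains the
$p$ translates of $\xi(r)$, and~\eqref{eq:displace} gives
$\ell(r)\geq2p\delta/p_0$. In either case the integrand
in~\eqref{eq:hardy} is at least $8\lambda^2x^3p/p_0$. Elsewhere it is
nonnegative. We conclude that
\[
    \frac{2p}{p_0}\Bigl(\frac\delta3\Bigr)^{4/3}
    =\frac{2p}{p_0}\,\lambda^2\delta^4\leq4\pi\cdot4^{4/3}.
\]
Since $T=4\delta^2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $(M,g)$ be a capillary prism of angle at most $\alpha$ with positive
scalar curvature, scaled so that $\min R=4$. By Bertrand's postulate
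there is a prime $p$ with $\pi/(2\alpha)\leq p\leq\pi/\alpha$. The angle
of $M$ is at most $\pi/p$, and $p>p_0$ if $\alpha$ is small enough.
By~\eqref{eq:times} and Proposition~\ref{prop:T},
\[
    \sys(M,g)\cdot\min R=16a\leq512\pi T\leq Cp^{-3/2}
    \leq C\alpha^{3/2}.\qedhere
\]
\end{proof}

\end{document}
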